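\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\renewcommand{\proofname}{\textnormal{\textbf{Proof}}}
\newcommand{\Gk}{\mathcal{G}_k}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\large\sc The recognition of hereditary $k$-K\"onig-Egerv\'ary graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A graph is a {\it $k$-K\"onig-Egerv\'ary graph} if the maximum number of disjoint paths of order $k$ equals the minimum number of vertices meeting all such paths. Let $\Gk$ be the class of graphs all of whose induced subgraphs have this property; thus $\mathcal G_2$ is the class of bipartite graphs. Bessy, Ochem and Rautenbach [J. Graph Theory {\bf 91} (2019) 73--87] asked for the complexity of recognizing $\Gk$ for fixed $k$. The class has been described for $k\le5$, and for larger $k$ only among graphs of girth at least $k$. We prove that $\Gk$ can be recognized in polynomial time for every fixed $k$. This follows from a characterization with no assumption on the girth: a graph is in $\Gk$ if and only if its induced subgraphs of order at most $N(k)$ are, and each block with a cycle of length at least $2k^2$ has one of two explicit forms. Here $N$ is a computable function. It also follows that all but finitely many minimal forbidden induced subgraphs of $\Gk$ have a cycle missing fewer than $k$ vertices.
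\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs, and undefined terms follow \cite{BM}. The {\it order} of a path is its number of vertices, and its {\it length} is its number of edges. A {\it $k$-path} is a path of order $k$, not necessarily induced. We write $\mu_k(G)$ for the largest number of vertex-disjoint $k$-paths in a graph $G$. A {\it $k$-vertex cover} is a set of vertices meeting every $k$-path, and $\tau_k(G)$ is the smallest size of such a set. Always $\mu_k(G)\le\tau_k(G)$, and for every $k\ge3$ both numbers are NP-hard to compute \cite{BKKS,KH}. Following Tu, Zhang and Shi \cite{TZS}, we call $G$ a {\it $k$-K\"onig-Egerv\'ary graph}, or a {\it $k$-KE graph}, if $\mu_k(G)=\tau_k(G)$. Every forest is such a graph \cite{BOR,TZS}.

Let $\Gk$ be the class of graphs in which every induced subgraph is $k$-KE. The K\"onig-Egerv\'ary theorem says that $\mathcal G_2$ consists of the bipartite graphs. In 2016, Alekseev and Mokeev \cite{AM} described $\mathcal G_3$. Bessy, Ochem and Rautenbach \cite{BOR} introduced $\Gk$ in general. They described $\mathcal G_3$, $\mathcal G_4$ and, for odd $k$, the graphs of girth at least $k$ in $\Gk$. They posed the complexity of recognizing $\Gk$ for general fixed $k$ as an open problem \cite[Section 4]{BOR}. Malyshev and Mokeev \cite{MM4,MM5} treated $k=4$ and $k=5$, and obtained partial descriptions for odd $k$ \cite{MModd}. Recently, Li and Wang \cite{LW} described the graphs of girth at least $k$ in $\Gk$ for even $k$. For the related problem in which all trees of order $k$ are packed and covered, see \cite{Li}.

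As observed in \cite{BOR}, short cycles are the main difficulty, since every $2$-connected graph of order less than $k$ belongs to $\Gk$. We show that their effect can be confined to subgraphs of bounded order. Throughout the paper, $k\ge3$.

A {\it tail} of a path or cycle $R$ in $G$ is a path of $G$ that starts at a vertex of $R$, called its {\it root}, and has no other vertex on $R$. For a set $X$ of vertices, an {\it $X$-path} is a path with two distinct ends in $X$ and no inner vertex in $X$.

\begin{defn}\label{def}
Let $s\ge2$. A block $B$ of $G$ is {\it $s$-spaced} if there is a set $X\subseteq V(B)$ with $|X|\ge2$ such that every $X$-path $R$ of $B$ satisfies:

(S1) $R$ has length $s$;

(S2) every tail of $R$ in $G$ rooted at an inner vertex $v$ of $R$ has length less than the distance along $R$ from $v$ to the nearer end of $R$.

\noindent The vertices of $X$ are the {\it nodes}. The {\it frame} is the graph on $X$ in which two nodes are adjacent if an $X$-path of $B$ joins them. A block is {\it admissible} if it is $k$-spaced, or if $k$ is even and it is $\frac k2$-spaced with a bipartite frame. A block is {\it large} if it has a cycle of length at least $2k^2$.
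\end{defn}

\begin{theo}\label{main}
There is a computable function $N$ such that, for every $k\ge3$, a graph $G$ belongs to $\Gk$ if and only if

(a) every induced subgraph of $G$ of order at most $N(k)$ is $k$-KE, and

(b) every large block of $G$ is admissible.
\end{theo}

This solves the problem of Bessy, Ochem and Rautenbach.

\begin{theo}\label{alg}
For every fixed $k\ge3$, membership in $\Gk$ can be decided in polynomial time.
\end{theo}

Section 2 bounds the order of the minimal forbidden induced subgraphs that have no large block. Section 3 contains four structure theorems on large blocks. In Section 4, we derive Theorems \ref{main} and \ref{alg} and some consequences.

\section{Minimal obstructions}

From now on, we write $\mu$ and $\tau$ for $\mu_k$ and $\tau_k$, and a {\it cover} means a $k$-vertex cover. A {\it minimal obstruction} is a graph that is not $k$-KE while all its proper induced subgraphs are. Minimal obstructions are connected, and $G\in\Gk$ if and only if $G$ contains none of them as an induced subgraph.

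The first lemma replaces one side of a cut vertex by a path. It extends the reductions used for forests in \cite{BOR,TZS}.

\begin{lem}\label{cut}
Let $T=H\cup K$ be a minimal obstruction, where $V(H)\cap V(K)=\{r\}$, and suppose that $K$ has an induced path of length $k$ starting at $r$. Then $H$ has a path $Q$ of order at most $k-1$, starting at $r$, with the following property. For every graph $K'$ with $V(H)\cap V(K')=\{r\}$, if $Q\cup K'$ is $k$-KE, then so is $H\cup K'$.
\end{lem}

\begin{proof}
For $0\le j<k$, let $H^j$ consist of $H$ and the first $j$ edges of the given path. It is a proper induced subgraph of $T$, so it is $k$-KE. Put $c=\tau(H)=\mu(H)$. Choose a minimum cover $Y$ of $H$ minimizing the largest order $t$ of a path in $H-Y$ starting at $r$, where $t=0$ if $r\in Y$. If $t=0$, then
\[\tau(T)\le c+\tau(K-r)=c+\mu(K-r)\le\mu(T),\]
which is false. Hence $1\le t\le k-1$.

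A cover of $H^{k-t}$ of size $c$ would be a minimum cover of $H$ leaving no path of order $t$ starting at $r$. There is no such cover, so $H^{k-t}$ has $c+1$ disjoint $k$-paths. One of them is not contained in $H$. It passes through $r$ and meets $H$ in a path of order at least $t$ starting at $r$. Therefore $H$ has a path $Q$ of order $t$ starting at $r$ and $c$ disjoint $k$-paths avoiding $Q$. This gives $\mu(H\cup K')\ge c+\mu(Q\cup K')$.

Every $k$-path of $Q\cup K'$ that meets $Q$ contains $r$. So $Q\cup K'$ has a minimum cover $Y'\subseteq V(K')$. A $k$-path of $H\cup K'$ avoiding $Y\cup Y'$ lies neither in $H$ nor in $K'$. It thus meets $H$ in a path of order at most $t$ starting at $r$. Replacing this part by an initial segment of $Q$ gives a $k$-path of $Q\cup K'$ avoiding $Y'$, which is impossible. Hence $\tau(H\cup K')\le c+\tau(Q\cup K')$, and the lemma follows.
\end{proof}

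We need a result of Dirac \cite{Dirac}: a $2$-connected graph with a path of length $\ell^2$ has a cycle of length at least $\ell$. The second half of the next proof is a standard kind of finiteness argument for graphs without long paths (compare \cite{Ding}).

\begin{lem}\label{small}
There is a computable function $N$ such that every minimal obstruction without a large block has order at most $N(k)$.
\end{lem}

\begin{proof}
Let $T$ be such an obstruction. Suppose that a path $P$ has edges in at least $2k$ blocks, and let $r$ be the vertex at which $P$ leaves the $k$th of them. Write $T=H\cup K$, where $V(H)\cap V(K)=\{r\}$ and each of $H,K$ contains one end of $P$. Both ends are at distance at least $k$ from $r$. Thus Lemma \ref{cut} applies to each side and gives paths $Q_H$ and $Q_K$. The path $Q_H\cup Q_K$ is $k$-KE. Hence so is $H\cup Q_K$, and then so is $H\cup K$, a contradiction. By Dirac's result, a path within one block of $T$ has length less than $4k^4$. So $T$ has no path of length $d=8k^5$.

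Take a depth-first search tree of $T$; its height is less than $d$. Let $S$ consist of a vertex $v$ and its ancestors, so that $|S|\le d$. The subtrees at the children of $v$ induce components of $T-S$. Suppose that each has at most $m$ vertices. Call two of them {\it similar} if some isomorphism between them preserves the neighborhood in $S$ of every vertex. There are at most $m2^{m(m+d)}$ similarity classes. We show that each has at most $d+k2^m$ members. This bounds the order of the subtree at $v$ in terms of $m$ and $k$, and the lemma follows by induction on the height.

Suppose that some class is larger. Fix a member $D$, and isomorphisms as above from $D$ to the other members. Put $c=\tau(D)=\mu(D)$, and let $Y$ be a minimum cover of $T-V(D)$. At most $d$ of the other members contain more than $c$ vertices of $Y$; otherwise we could use minimum covers in them, add $S$, and get a smaller cover. So at least $k2^m$ members contain exactly $c$ vertices of $Y$. In $k$ of them, these vertices correspond to the same set $Y_D\subseteq V(D)$.

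A $k$-path of $T$ avoiding $Y\cup Y_D$ meets $D$, so it misses one of these $k$ members. Moving its vertices from $D$ to that member gives a $k$-path of $T-V(D)$ avoiding $Y$. Hence $Y\cup Y_D$ is a cover, and
\[\tau(T)\le\tau(T-V(D))+c=\mu(T-V(D))+c\le\mu(T),\]
a contradiction.
\end{proof}

\section{The structure theorems}

We prove four structure theorems. The first three show that large blocks of graphs in $\Gk$ are admissible, and the fourth is a partial converse. We often use the fact that a path with both ends in a block lies in that block.

The only property of the graphs in $\Gk$ that we need here is the following.
\begin{itemize}
\item[($*$)] If $Z$ is a cycle of $G$ of length $|Z|\ge k$, and $V(Z)\subseteq S\subseteq V(G)$ with $|S|<|Z|+k$, then $G[S]$ is $k$-KE.
\end{itemize}
Taking $S=V(Z)$ gives $\lceil |Z|/k\rceil\le\tau(G[S])=\mu(G[S])\le\lfloor |Z|/k\rfloor$, so $k$ divides $|Z|$. It follows that every $G[S]$ in ($*$) has a cover of size $|Z|/k$. Such a cover consists of every $k$th vertex of $Z$. These observations are from \cite[Lemma 2]{BOR}; see also \cite[Lemma 2.5]{LW}.

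A {\it bead} of length $h$ is a graph with two vertices $x,x'$, its {\it poles}, such that every $x$--$x'$ path has length $h$, and deleting the poles leaves at least two components, each adjacent to both poles. These paths are its {\it routes}, and these components are its {\it lobes}.

The first structure theorem says that the short cycles of a large block lie in beads.

\begin{theo}\label{core}
Let $B$ be a $2$-connected graph with a cycle of length at least $2k^2$, in which every cycle has length less than $k$ or divisible by $k$. Then $B$ has a $2$-connected subgraph $B_0$ such that

(1) every cycle of $B_0$ has length divisible by $k$;

(2) $B$ arises from $B_0$ by enlarging some edge-disjoint paths to beads having these paths as routes. Each of these paths has length less than $k/2$, and its inner vertices have degree $2$ in $B_0$. Each bead meets the rest of $B$ only in its poles.
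\end{theo}

\begin{proof}
We use induction on $|V(B)|$. Let $Z$ be a shortest cycle of $B$. If $|Z|\ge k$, take $B_0=B$. So let $|Z|<k$, and let $C$ be a cycle of length at least $2k^2$.

There is a $V(Z)$-path $E$ of length at least $2k$. Indeed, if $Z$ and $C$ have two or more common vertices, these cut $C$ into fewer than $k$ paths, and we take a longest one. Otherwise we take two disjoint $Z$--$C$ paths, one of which is the common vertex if there is one, and join them by a longer arc of $C$.

A $V(Z)$-path of length at least $k$ forms a cycle of length divisible by $k$ with each of the two arcs of $Z$ between its ends. These arcs are therefore equally long, that is, the ends are opposite on $Z$. Let $x,x'$ be the ends of $E$, and let $A_1,A_2$ be the two arcs, each of length $h<k/2$.

We claim that the inner vertices of $A_1$ and $A_2$ have degree $2$ in $B$. Suppose that an inner vertex $y$ of $A_1$, say, has an edge outside $Z$. This edge starts a path $Q$, of length $\ell$, that ends at a vertex $z\ne y$ of $Z\cup E$ and has no inner vertex on $Z\cup E$.

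\textbf{Case 1.} $z$ is an inner vertex of $E$.

Then $Q$ and a longer part of $E$ form a $V(Z)$-path of length at least $k$ from $y$ to $x$ or $x'$. Its ends are not opposite on $Z$, a contradiction.

\textbf{Case 2.} $z$ lies on $A_1$.

Let $d$ be the length of $A_1[y,z]$. Replacing this subpath by $Q$ in the cycle $E\cup A_1$ shows that $\ell\equiv d\pmod k$. So the length of the cycle $Q\cup A_1[y,z]$ is congruent to $2d$, where $0<2d<2h<k$. It is not divisible by $k$, and hence equals $2d$. This contradicts the choice of $Z$.

\textbf{Case 3.} $z$ is an inner vertex of $A_2$.

Let $p$ and $d$ be the lengths of $A_1[x,y]$ and $A_2[x,z]$. The cycle $E\cup A_1[x,y]\cup Q\cup A_2[z,x']$ shows that $p+\ell\equiv d\pmod k$. So the length of $A_1[x,y]\cup Q\cup A_2[z,x]$ is congruent to $2d$, and we get the same contradiction.

This proves the claim. Delete the inner vertices of $A_2$ to obtain $B'$. Since $A_1$ and $E$ are internally disjoint $x$--$x'$ paths, $B'$ is $2$-connected. It has a cycle of length $|C|$, so the induction hypothesis applies. Poles have degree at least $3$, so no inner vertex of $A_1$ is a pole in $B'$. Thus $A_1$ lies in one bead or has no edge in any bead. In the first case, adding $A_2$ to that bead gives a bead of the same length. In the second case, $Z$ is a new bead.
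\end{proof}

We call $B_0$ the {\it core} of $B$, and the paths in (2) the {\it spines}. A {\it joint} is a vertex of $B_0$ that is not an inner vertex of a spine. A {\it lift} of a cycle $C$ of $B_0$ is a cycle obtained by replacing each spine on $C$ by any route of its bead. Number the vertices of $C$ consecutively modulo $k$, and number every lift consecutively so that the joints keep their numbers. These numbers in $\Z_k$ are the {\it positions}.

For $p\in\Z_k$ and an integer $j\ge1$, put
\[I(p,j)=\{p\pm1,\dots,p\pm j\}\setminus\{p\}\subseteq\Z_k .\]
The pair $(p,j)$, and any tail of length $j$ of a lift rooted at position $p$, {\it excludes} the residues in $I(p,j)$. The reason for this term is the following observation.
\begin{itemize}
\item[(E)] If a tail of a lift excludes $t$, then their union has a $k$-path avoiding all vertices of the lift at position $t$.
\end{itemize}
Indeed, one of these vertices is $d$ steps from the root along the lift, where $1\le d\le\min\{j,k-1\}$. Take $k-d$ vertices of the lift, starting at the root and going the other way, and $d$ further vertices of the tail.

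Let $\F$ be a set of pairs. A residue $t$ is {\it free} for $\F$ if no member of $\F$ excludes $t$. It is {\it half-free} if $k$ is even and no member $(p,j)$ with $p\notin\{t,t+\frac k2\}$ excludes $t$ or $t+\frac k2$. Cycles with pendant paths were studied through such residues in \cite[Lemma 7]{BOR}, \cite{MModd} and \cite[Lemma 2.7]{LW}. To handle beads we need the following bound on the total length of the tails.

\begin{lem}\label{cover}
Let $\F$ be a set of pairs such that $(p,j)\in\F$ implies $(p,i)\in\F$ for $1\le i\le j$. If no residue is free or half-free, then there are $(p_1,j_1),\dots,(p_r,j_r)\in\F$, with distinct $p_i$, such that
\[I(p_1,j_1)\cup\dots\cup I(p_r,j_r)=\Z_k\qquad\text{and}\qquad j_1+\dots+j_r<k.\]
\end{lem}

\begin{proof}
Since $I(p,j)=\Z_k\setminus\{p\}$ for $j\ge\lfloor k/2\rfloor$, we may discard the pairs with $j>k/2$. Suppose that $k$ is even and $(t,\frac k2)\in\F$. If a member with $j<k/2$ excludes $t$, these two members suffice. Otherwise $(t+\frac k2,\frac k2)\in\F$ because $t$ is not free, and a member with $j<k/2$ excludes $t+\frac k2$ because $t$ is not half-free. Again two members suffice. So assume that $j<k/2$ for all members.

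Choose members excluding all residues with $\sum j$ minimum. Their first coordinates are distinct. Repeat this family with period $k$ on $\Z$. A member $(p,j)$ now has {\it center} $p\in\Z$ and {\it span} $[p-j,p+j]$, and excludes the integers of its span other than $p$. By minimality and $2j<k$, one end of its span is excluded by no other member. Fix such a {\it private end} for each member, periodically. The member {\it points} left or right accordingly.

Suppose that the span of one member lies in the span of another. We call them a {\it guest} and its {\it host}. The private end of the guest must be the center of the host. Hence a guest has only one host, a host has only one guest, and a host is not a guest. Moreover, if the host is $(p,j)$, the second coordinate of its guest is at most $j/2$.

Call the members that are not guests {\it outer}. For consecutive outer members $(p,j)$ and $(p',j')$ with $p<p'$, we have $p-j<p'-j'$ and $p+j<p'+j'$. Call $[p,p']$ a {\it gap}, and put $g=p'-p$. If $(p,j)$ points right, then
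\begin{equation}\label{point}
j=g\qquad\text{or}\qquad j+j'<g,
\end{equation}
and symmetrically if $(p',j')$ points left. So if both point into the gap, then $j+j'<g$ or $j=j'=g$. In the latter case we call them {\it twins}. Hosts and twins are {\it special}. The center of a special member is excluded only by its guest or its twin; in particular, no twin is a host.

Each outer member $(p,j)$ puts a charge $j$ on the gap it points into, except that a twin puts $j/2$. Each special member puts an {\it extra charge} $j/2$ on its other gap. The total charge in one period is at least $\sum j$.

By (\ref{point}), a gap without extra charge receives at most $g$. Consider a gap with an extra charge, say from $(p,j)$, which points left. Then $(p',j')$ is neither its guest nor its twin, so $j'<g$. There are three possibilities.
\begin{itemize}
\item If $(p',j')$ points left, then $j+j'<g$ by (\ref{point}).
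\item If it points right and is special, then also $j<g$, and the charge is $(j+j')/2<g$.
\item Otherwise the charge is $j/2<(g+j')/2<g$.
\end{itemize}
So this gap receives less than $g$. The gaps of one period have total length $k$, and hence $\sum j\le k$.

Suppose that equality holds. Then there are no special members, and exactly one member points into each gap, with $j=g$. So all members point the same way, say right, and $p_i+j_i=p_{i+1}$ when they are listed in order. Choose $i$ with $j_i$ maximum. Then $(p_i,j_i)$ excludes $p_{i-1}$, the private end of $(p_{i-2},j_{i-2})$. This is a contradiction.
\end{proof}

For a cycle $C$ of the core, let $\F(C)$ be the set of pairs $(p,j)$ such that some lift of $C$ has a tail in $G$ of length $j$ rooted at position $p$. A residue is {\it free} or {\it half-free for $C$} if it is so for $\F(C)$.

The second structure theorem provides one residue that works for all lifts at once.

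\begin{theo}\label{phase}
Let $G$ satisfy ($*$), and let $C$ be a cycle in the core of a large block $B$. Then some residue is free or half-free for $C$.
\end{theo}

\begin{proof}
Suppose not. Let $Q$ be a tail of a lift that excludes $t$ and whose root $v$ is not a joint. Then $v$ is an inner vertex of a route $R$, and $Q$ meets $B$ only in the lobe containing $v$. Extending $Q$ along $R$ to either pole gives a tail of a lift through another lobe. The bead has length less than $k/2$. So one of the poles has position different from $t$ and, if $k$ is even, from $t+\frac k2$. The extension to this pole still excludes $t$.

Thus no residue is free or half-free even for the tails rooted at joints. By Lemma \ref{cover}, there are tails $Q_1,\dots,Q_r$ of lifts of $C$, rooted at distinct joints, that exclude all residues and have total length less than $k$. They may belong to different lifts.

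Consider a bead of length $h$ whose spine lies on $C$, with poles $x,x'$. A tail $Q_i$ can meet one of its lobes only if it is rooted at a pole. In that case all its other vertices in $B$ lie in that lobe. If the tails meet at most one lobe in total, {\it select} a route through a lobe that they do not meet.

Otherwise exactly two tails meet lobes of this bead: a tail $A$ of length $a$ from $x$ meets a lobe $D$, and a tail $A'$ of length $a'$ from $x'$ meets a lobe $D'\ne D$. Take a shortest path from $x'$ to $V(A)\setminus\{x\}$ in $G[V(D)\cup\{x'\}]$. Together with the first $p$ edges of $A$, for some $p\ge1$, it forms a route $R$. Define $R'$ and $p'$ symmetrically from $A'$.

\textbf{Case 1.} $p+p'<h$.

Follow $R$ from $x'$ to $A$, and then follow the rest of $A$. This gives a path of length $h+a-2p$ from $x'$ into $D$. Likewise there is a path of length $h+a'-2p'$ from $x$ into $D'$. The two lengths sum to more than $a+a'$. So we can replace $A'$ by an equally long initial segment of the first path, or $A$ by one of the second. Now the two tails meet only one lobe, and we select a route through another lobe.

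\textbf{Case 2.} $p+p'\ge h$.

Select $R$, and keep $R'$ as a {\it second route}. The number of vertices of $R'\cup A\cup A'$ outside $R$ is at most $(h-1)+(a-p)+(a'-p')<a+a'$.

Let $Z$ be the lift formed by the selected routes. Let $H$ be the union of $Z$, the second routes and the tails. Then $|V(H)|<|Z|+k$, and each $Q_i$ is a tail of some lift contained in $H$. By ($*$), $H$ has a cover $Y$ of size $|Z|/k$. On each lift in $H$, the set $Y$ consists of the vertices at a single position. These lifts give their common vertices the same positions, so the position is the same residue $t$ for all of them. Some $Q_i$ excludes $t$, and (E) gives a $k$-path of $H$ avoiding $Y$, a contradiction.
\end{proof}

The third structure theorem combines the residues of the different cycles.

\begin{theo}\label{nec}
If $G$ satisfies ($*$), then every large block of $G$ is admissible.
\end{theo}

\begin{proof}
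Let $B$ be a large block with core $B_0$. A {\it branch vertex} is a vertex of degree at least $3$ in $B_0$. A {\it segment} is a path $J$ of $B_0$ whose ends are joints and whose inner vertices are not branch vertices. Write $B[J]$ for the union of $J$ and the beads whose spines lie on $J$. We use two observations.
\begin{itemize}
\item[(O1)] Let $J$ be a segment of a cycle $C$ of $B_0$, and let $R$ be a path of $B[J]$ joining the ends of $J$. Then $R$ has the same length as $J$ and extends to a lift of $C$. Every tail of $R$ rooted at an inner vertex is a tail of this lift.
\item[(O2)] If $t$ is free or half-free for $C$, then the vertices of $C$ at position $t$ are joints.
\end{itemize}
The first holds because $B[J]$ meets the rest of $B$ only in the ends of $J$. For the second, suppose that a spine of length $h$ on $C$ has an inner vertex at position $t$. A route through another lobe gives a tail of length $h-1$ at each pole, and both tails exclude $t$. Since $h<k/2$, the poles cannot both have positions in $\{t,t+\frac k2\}$. This is a contradiction.

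\smallskip
\noindent\textbf{Claim.} Let $X\subseteq V(B_0)$ contain all branch vertices and cut $B_0$ into paths of length $s\in\{k,k/2\}$. Suppose that each of these paths lies on a cycle of $B_0$ for which the positions of its ends are free (if $s=k$) or half-free (if $s=k/2$). Then $B$ is $s$-spaced with node set $X$.

\noindent\textbf{Proof of Claim.} By (O2), these paths are segments. Each $X$-path of $B$ lies in $B[J]$ for one of these segments $J$ and joins its ends. So (O1) gives (S1). By (O1) again, a tail violating (S2) would be a tail of a lift that excludes the position of an end of $J$ and is rooted at a position strictly between those of the ends. This contradicts the hypothesis, and the claim follows.

\smallskip
\textbf{Case 1.} $B_0$ is a cycle.

Take $t$ from Theorem \ref{phase}. If $t$ is free, apply the Claim to the vertices at position $t$. If $t$ is half-free, apply it to the vertices at positions $t$ and $t+\frac k2$; the frame is then an even cycle.

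\textbf{Case 2.} $B_0$ is not a cycle.

Every cycle $C$ of $B_0$ has a branch vertex. Let $u$ be any one of them, at position $p$. An edge of $B_0$ at $u$ outside $C$ starts a $V(C)$-path in $B_0$, of length $\ell$ say. The three cycles in the union of this path and $C$ have lengths divisible by $k$, so $k$ divides $2\ell$. Hence $C$ has a tail of length $\lfloor (k-1)/2\rfloor$ at $u$. It follows that a free or half-free residue for $C$ equals $p$ if $k$ is odd, and equals $p$ or $p+\frac k2$ if $k$ is even.

Call a segment joining two branch vertices a {\it thread}. Every thread lies on a cycle of $B_0$. By Theorem \ref{phase}, its length is therefore divisible by $k$ if $k$ is odd, and by $k/2$ if $k$ is even.

\textbf{Subcase 2.1.} $k$ is odd.

Cut all threads into paths of length $k$, and apply the Claim to the set of their ends.

For even $k$, put $q=k/2$ and cut all threads into paths of length $q$, called {\it links}. Regard the links as the edges of a multigraph $\Gamma$ on the set $W$ of their ends. By Theorem \ref{core}(1), $\Gamma$ has a bipartition $(W_0,W_1)$. On each cycle of $B_0$, the sets $W_0$ and $W_1$ occupy two opposite positions. Either these positions are half-free, or one of them is free.

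\textbf{Subcase 2.2.} $k$ is even, and these positions are half-free for every cycle of $B_0$.

The Claim with $X=W$ shows that $B$ is $q$-spaced with a bipartite frame.

\textbf{Subcase 2.3.} $k$ is even, and these positions are not half-free for some cycle of $B_0$.

Then a tail of a lift, rooted at neither of the two positions, excludes one of them, say that of $W_0$. Its root is not a branch vertex, so it lies in $B[e]$ for a thread $e$ and is not an end of $e$. By (O1), the same tail occurs for every cycle of $B_0$ containing $e$. Consequently,
\begin{equation}\label{free}
\text{the position of $W_1$ is free for every cycle of $B_0$ containing $e$.}
\end{equation}
We show that $B$ is $k$-spaced with node set $W_1$. Since $B_0$ is $2$-connected, every thread lies on a cycle together with $e$. In particular, $W_1$ consists of joints by (O2).

First, each $y\in W_0$ has at most two distinct neighbors in $\Gamma$. To see this, take a shortest cycle $C$ of $B_0$ containing $y$ and $e$. A link from $y$ to a vertex outside $C$ would be a tail of length $q$, contrary to (\ref{free}). A link from $y$ to a vertex of $C$ other than the vertices of $W$ next to $y$ on $C$ would split $C$ into two shorter cycles through $y$, one of which contains $e$.

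The set $W_1$ and the branch vertices cut $B_0$ into segments. Each of them has length $k$ and both ends in $W_1$, or is a link from $W_1$ to a branch vertex in $W_0$. So a $W_1$-path $R$ of $B$ either lies in $B[J]$ for a segment $J$ of the first kind, or lies in $B[J]\cup B[J']$ for two links $J,J'$ at a branch vertex $y\in W_0$. This gives (S1). By (O1) and (\ref{free}), condition (S2) holds at every inner vertex of $R$, except possibly at $y$.

Suppose that $R$ has a tail $Q$ of length $q$ at $y$. If $Q$ meets $B$ only in $y$, it is a tail of a cycle through $y$ and $e$, contrary to (\ref{free}). Otherwise its first edge lies in $B[J'']$ for a link $J''$ from $y$ to some $x\in W_1$. As $y$ has only two neighbors in $\Gamma$, the vertex $x$ is an end of $R$. So $Q$ meets $B$ only in $B[J'']-x$. Take a shortest path in $B-y$ from $V(Q)\cap V(B-y)$ to $x$. It lies in $B[J'']$ and forms a $y$--$x$ path with the first $i$ edges of $Q$, where $0<i<q$. The rest of $Q$ is a tail of this path of length $q-i$, rooted at distance $q-i$ from $x$. This contradicts (O1) and (\ref{free}).
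\end{proof}

For the converse direction, we collect some properties of spaced blocks.

\begin{lem}\label{spaced}
Let $B$ be a large $s$-spaced block of $G$ with node set $X$, where $s\in\{k,k/2\}$. Then

(1) every component of $B-X$ has exactly two neighbors in $X$;

(2) a path of $G-X$ with at least two vertices in $B$ has order at most $s-1$;

(3) a path of $G$ that starts at a node with an edge of $B$ and contains no other node has length at most $s-1$;

(4) the frame is $2$-connected and has a cycle of length at least $2k$;

(5) every vertex of $B$ is an end of an induced path of length $k$ in $B$.
\end{lem}

\begin{proof}
(1) A component $D$ has at least two neighbors in $X$, so some $X$-path $R$ passes through $D$. Suppose that there is a third neighbor, and take a shortest path from it through $D$ to an inner vertex $v$ of $R$. By (S1), the three resulting paths from $v$ to $X$ all have length $s/2$. This contradicts (S2).

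(2) Let $P$ be such a path. By Menger's theorem, $B$ has two disjoint paths from $V(P)\cap V(B)$ to $X$, each meeting these two sets only in its ends. With a subpath of $P$ they form an $X$-path $R$. Let the ends of this subpath be at distances $i<j$ from one end of $R$. The two remaining parts of $P$ are tails of $R$. By (S2), $P$ has order at most $(i-1)+(j-i+1)+(s-j-1)=s-1$.

(3) Let $P$ start at $x$. A shortest path in $B-x$ from $V(P)\cap V(B-x)$ to $X\setminus\{x\}$ forms an $X$-path with the first $i$ edges of $P$, for some $i\ge1$. By (S2), the rest of $P$ has length at most $s-i-1$.

(4) A path of $B$ between two nodes is a union of $X$-paths. So the frame is connected and has no cut vertex. By (2), a cycle of $B$ of length at least $2k^2$ contains at least $2k$ nodes, and these form a cycle of the frame.

(5) Let $r\in V(B)$. If $r\in X$, put $x=r$, and let $x'$ be any other node. Otherwise let $x,x'$ be the two neighbors of the component $D$ of $B-X$ containing $r$, and begin with a shortest path from $r$ to $x$ through $D$. By (4), the frame minus $x'$ is connected and is not a star, so it has a path $xx_1x_2$. Continue along $X$-paths from $x$ to $x_1$ and from $x_1$ to $x_2$. By (S1), these are induced and $X$ is independent. By (1), the whole path is induced. Its length is at least $2s\ge k$.
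\end{proof}

\begin{coro}\label{inherit}
If every large block of $G$ is admissible, then the same holds for every subgraph of $G$.
\end{coro}

\begin{proof}
A large block $B'$ of a subgraph lies in a large block $B$ of $G$, with node set $X$ say. By Lemma \ref{spaced}(2), the set $X'=X\cap V(B')$ has at least two vertices. Every $X'$-path of $B'$ is an $X$-path of $B$, so (S1) and (S2) hold. The new frame is a subgraph of the old one.
\end{proof}

The fourth structure theorem treats an admissible block with pendant paths. Its packings are constructed as in \cite[Lemmas 3 and 4]{BOR}.

\begin{theo}\label{suf}
Let $G$ be obtained from a $2$-connected graph $B$ by attaching to each vertex at most one pendant path, of length at most $k-2$. If $B$ is a large admissible block of $G$, then $G$ is $k$-KE.
\end{theo}

\begin{proof}
Let $B$ be $s$-spaced with node set $X$ and frame $\Phi$. For each edge $f$ of $\Phi$, fix an $X$-path $R_f$ joining its ends. By Lemma \ref{spaced}(1), these paths have disjoint interiors. A path with at most one vertex in $B$ has order at most $k-1$. So by Lemma \ref{spaced}(2), every $k$-path contains a node.

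In a connected multigraph with a cycle, one can assign to each vertex an incident edge so that no edge is assigned twice. Indeed, root a spanning tree at an end of an edge outside the tree. Assign this edge to the root, and assign to every other vertex the edge to its parent.

\textbf{Case 1.} $s=k$.

Take such an assignment in $\Phi$. A node with assigned edge $f$ forms a $k$-path with the interior of $R_f$. These paths are disjoint, so $\mu(G)\ge|X|\ge\tau(G)$.

\textbf{Case 2.} $s=k/2$ and $\Phi$ is bipartite.

Let $U$ be the set of nodes with a pendant path of length at least $s$. By the K\"onig-Egerv\'ary theorem, $\Phi-U$ has a matching $M$ and a set $Y$ of $|M|$ vertices meeting all its edges. Suppose that a $k$-path avoids $U\cup Y$. Two consecutive nodes on it would be adjacent in $\Phi-U-Y$, so it has exactly one node. By Lemma \ref{spaced}(3) and the definition of $U$, it has at most $s-1$ vertices on each side of this node. This is impossible, and so $\tau(G)\le|U|+|M|$.

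Contract the edges of $M$ in $\Phi$, keeping parallel edges. The resulting multigraph is connected and has a cycle; take an assignment in it. If $u\in U$ is assigned $f$, then $u$, the interior of $R_f$ and $s$ further vertices of the pendant path at $u$ form a $k$-path. If the contracted edge $e\in M$ is assigned $f$, then $R_e$ and the interior of $R_f$ form a $k$-path. These $|U|+|M|$ paths are disjoint, so $\mu(G)\ge\tau(G)$.
\end{proof}

\section{The recognition of the graphs in $\Gk$}

We now combine the structure theorems with the results of Section 2. Let $N$ be the function from Lemma \ref{small}.

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{main}}}]
A graph in $\Gk$ satisfies (a) and ($*$), and hence also (b) by Theorem \ref{nec}.

Conversely, suppose that $G$ satisfies (a) and (b) but has a minimal obstruction $T$ as an induced subgraph. By (a) and Lemma \ref{small}, $T$ has a large block $B$. It is admissible by Corollary \ref{inherit}. For $r\in V(B)$, let $H_r$ be the component of $T-E(B)$ containing $r$. These graphs are disjoint, and $T$ is their union with $B$.

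By Lemma \ref{spaced}(5), we can apply Lemma \ref{cut} to each $H_r$ and obtain a path $Q_r$. The union of $B$ and all the paths $Q_r$ is $k$-KE by Corollary \ref{inherit} and Theorem \ref{suf}. Replace the paths $Q_r$ by the graphs $H_r$, one at a time. By Lemma \ref{cut}, the graph stays $k$-KE at every step. So $T$ is $k$-KE, a contradiction.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{alg}}}]
Let $G$ have order $n$. Condition (a) is tested by examining $O(n^{N(k)})$ graphs of bounded order. A block is large if and only if it has a path of order $2k^2$ whose ends are still connected after its inner vertices are deleted. This can be tested in polynomial time.

Suppose that a large block $B$ is $s$-spaced with node set $X$, where $s\in\{k,k/2\}$, and let $x\in X$. By (S1), every path of $B$ from $x$ to a node has length divisible by $s$. By Lemma \ref{spaced}(3), no path of $B$ from $x$ to a vertex outside $X$ has such a length. Hence
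\[X=\{v\in V(B): d_B(x,v)\equiv0\pmod s\}.\]
So there are at most $2n$ candidates for $(s,X)$.

For each candidate with $|X|\ge2$, check that $B-X$ has no path of order $s$ and that $B$ has no $X$-path of length less than $s$. These conditions are necessary by Lemma \ref{spaced}(2) and (S1), and together they imply (S1). Then check (S2) by listing all $X$-paths and their tails of length at most $s/2$. If $s=k/2$, check also that the frame is bipartite. All paths listed have order bounded in terms of $k$, so (b) is tested in polynomial time.
\end{proof}

The characterization also describes the large forbidden subgraphs. For $k=2$ the minimal obstructions are the odd cycles, and the next result is a counterpart of this fact.

\begin{coro}
Every minimal obstruction of order greater than $N(k)$ has a cycle missing fewer than $k$ of its vertices.
\end{coro}

\begin{proof}
Such an obstruction $T$ satisfies (a), so it violates (b). By Theorem \ref{nec}, it violates ($*$) for some cycle $Z$ and set $S$. Minimality gives $S=V(T)$.
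\end{proof}

In \cite{MM4,MM5}, the equality $\mu_k=\tau_k$ is required of all subgraphs, induced or not. We do not decide whether this defines the same class for every $k$ (see \cite[Section 4]{BOR}), but our results cover that version too.

\begin{coro}
All subgraphs of $G$ are $k$-KE if and only if all subgraphs of order at most $N(k)$ are $k$-KE and every large block of $G$ is admissible. For fixed $k$, this can be decided in polynomial time.
\end{coro}

\begin{proof}
Apply Theorem \ref{main} to every subgraph of $G$, using Corollary \ref{inherit}. The algorithm is the one above, with all subgraphs of order at most $N(k)$ examined.
\end{proof}

Finally, $k$ has to be fixed in Theorem \ref{alg} unless $\mathrm P=\mathrm{NP}$.

\begin{theo}
Deciding whether $G\in\Gk$ is coNP-hard when $k$ is part of the input.
\end{theo}

\begin{proof}
It is NP-complete to decide whether a graph $F$ has a Hamiltonian path between two given vertices $a$ and $b$. Obtain $G$ from $F$ by adding a path $aa'vb'b$ with three new vertices, and put $k=|V(G)|-1$. If $F$ has such a path, then $G$ has a cycle of length $k+1$, so $G\notin\Gk$. Otherwise $G-v$ has no Hamiltonian path, and every $k$-path of $G$ contains $v$. Then every induced subgraph has $\tau\le1$ and is therefore $k$-KE, so $G\in\Gk$.
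\end{proof}

\end{document}
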